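# A short proof of uniqueness for the Plateau flow, up to the energy of one bubble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wright proved that weak solutions of the Plateau flow (the half-harmonic map heat flow on the circle) are unique if their energy has only small upward jumps. We give an elementary, self-contained proof. It consists of one fixed-time estimate, obtained by testing the equation with a parallel vector field, followed by Gronwall's lemma. No regularity theory for half-harmonic maps or for the flow is used. We also show that uniqueness holds whenever the upward jumps are smaller than the least energy of a bubble, which was previously known only under an extra hypothesis on the jump times.

## 1. Introduction

Let $N\subset\mathbb R^n$ be a smooth closed submanifold. For $p\in N$, let $P(p)$ be the orthogonal projection onto $T_pN$, and let $Q(p)=I-P(p)$. On $\mathbb T=\mathbb R/2\pi\mathbb Z$, let $\Lambda=(-\Delta)^{1/2}$ be the Fourier multiplier $|k|$, and put $E(u)=\frac12\langle\Lambda u,u\rangle$. This is the Dirichlet energy of the harmonic extension of $u$ to the disc.

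A map $u\in H^{1/2}(\mathbb T;N)$ has *tension* $f\in L^2(\mathbb T;\mathbb R^n)$ if $P(u)\Lambda u=f$ weakly, that is,
$$\langle\Lambda u,P(u)\varphi\rangle=\int_{\mathbb T}f\cdot\varphi\qquad\text{for all }\varphi\in C^\infty(\mathbb T;\mathbb R^n).$$
It is *half-harmonic* if it has tension $0$. Let $\varepsilon^*$ be the infimum of the energies of non-constant half-harmonic maps, with $\inf\emptyset=\infty$.

A *weak solution* of the Plateau flow $\partial_tu+P(u)\Lambda u=0$ on $[0,T)$, $T\le\infty$, is a map
$$u\in H^1_{\rm loc}([0,T);L^2)\cap L^\infty([0,T);H^{1/2}(\mathbb T;N))$$
such that $u(t)$ has tension $-\partial_tu(t)$ for almost every $t$. The space-time weak formulation gives this on testing with products $\chi(t)\varphi(x)$, with $\varphi$ in a countable $C^1$-dense set. We always take the representative that is continuous into $L^2$, and hence weakly continuous into $H^{1/2}$. Consider the condition
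$$\limsup_{s\searrow t}E(u(s))<E(u(t))+\varepsilon\qquad\text{for all }t\in[0,T).\tag{$J_\varepsilon$}$$

### Previous results

The flow was studied by Wettstein [We1, We2, We3], who proved uniqueness of weak solutions of small energy. For $N$ with parallelisable normal bundle, Struwe [St, Theorem 1.2] constructed, for every initial map in $H^{1/2}(\mathbb T;N)$, a global weak solution with non-increasing energy that is smooth for $t>0$ away from finitely many points. This is the *almost smooth solution*. He asked whether non-increasing energy alone implies uniqueness.

Wright [Wr, Theorems 1.2 and 1.3] answered this question. For the same targets, he proved that a weak solution is the almost smooth solution under either of the following hypotheses.

- **(A)** It satisfies $(J_{\varepsilon_0})$, where $\varepsilon_0>0$ is a small constant depending only on $N$.
- **(B)** It satisfies $(J_{\varepsilon^*})$, and the set of times at which the inequality in $(J_{\varepsilon_0})$ fails has no accumulation point.

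These are analogues of theorems of Freire [F] and Rupflin [R] for the harmonic map flow. They are the strongest results I know of, and I know of no other proof; see the recent accounts in [RSW, KMS]. The weak–strong uniqueness theorem of [KMS] holds in all dimensions, but it requires a sphere target, the energy-dissipation inequality and a strong solution.

### What is new

Let $N$ be any smooth closed submanifold of $\mathbb R^n$.

**Theorem 1.** *There is $\varepsilon_0=\varepsilon_0(N)>0$ such that any two weak solutions on $[0,T)$ that have the same initial value and satisfy $(J_{\varepsilon_0})$ coincide.*

**Theorem 2.** *The same holds with $\varepsilon^*$ in place of $\varepsilon_0$.*

The almost smooth solution has non-increasing energy, so it satisfies $(J_\varepsilon)$ for every $\varepsilon>0$. Thus Theorem 1 contains Wright's main theorem (A), and Theorem 2 gives (B) without its second hypothesis. Neither theorem needs an assumption on the normal bundle.

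The main contribution is the proof. Wright's proof of (A) uses a covering lemma to combine three imported results:

1. Wettstein's theorem that maps with $L^2$ tension lie in $H^1$. This rests on the compensation theory for half-harmonic maps (cf. [DR, MaS]).
2. Struwe's a priori $H^1$ estimate. This is localised using the Courant–Lebesgue lemma, conformal reflection and elliptic theory in $H^{3/2}$.
3. Struwe's uniqueness theorem for more regular solutions.

Here a single estimate, Proposition 5, replaces the first two. Its proof uses only the Poisson kernel, Parseval's identity and a linear ODE. The covering lemma becomes a triangle inequality, and the third result becomes a few lines based on Hardy's inequality.

Theorem 1 is proved in Sections 2–4. Section 5 is needed only for Theorem 2.

### Borrowed ideas

The scheme of estimating at fixed times and then applying Gronwall's lemma is that of [R, Wr]. The quadratic bound in Lemma 3 is known; see [MiS, MaS]. Testing with a well-chosen tangent field goes back to Hélein [H]. In place of his Coulomb frame we use parallel transport, written as in Kato [K] and controlled by curvature as in the exponential gauge of [U]. That the harmonic extension stays close to $N$ is also used by Scheven [Sc].

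**Notation.** Constants $C$ depend only on $N$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb T)$ and $u'=\partial_xu$. Functions on $\mathbb T$ are also viewed as periodic functions on $\mathbb R$.

## 2. Reduction to an $H^1$ bound

Since $N$ is smooth and compact,
$$|Q(p)(q-p)|\le C|q-p|^2\qquad(p,q\in N).\tag{1}$$
Put $D_hu(x)=u(x+h)-u(x)$. By Parseval's identity, for $u,\psi\in H^{1/2}$,
$$\langle\Lambda u,\psi\rangle=\frac1{2\pi}\int_{\mathbb T}\int_{\mathbb R}\frac{D_hu\cdot D_h\psi}{h^2}\,dh\,dx.\tag{2}$$
The energy density $e_u(x)=\frac1\pi\int_{\mathbb R}|D_hu(x)|^2h^{-2}\,dh$ satisfies
$$\|e_u\|_1=4E(u),\qquad\|e_u\|_\infty\le C\|u'\|_2^2.\tag{3}$$
The identity follows from (2). For the inequality, use Hardy's inequality
$$\int_{-\pi}^{\pi}|D_hu(x)|^2h^{-2}\,dh\le4\|u'\|_2^2,$$
together with $|D_hu|\le\|u'\|_1$ for $|h|>\pi$.

**Lemma 3.** *If $u\in H^{1/2}(\mathbb T;N)$ has tension $f$, then $\Lambda u=f+\nu_u$, where $P(u)\nu_u=0$ and $|\nu_u|\le Ce_u$. In particular, $\Lambda u\in L^1$.*

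*Proof.* Define
$$\nu_u(x)=-\frac1\pi\int_{\mathbb R}Q(u(x))D_hu(x)\,\frac{dh}{h^2}.$$
This vector is normal, and $|\nu_u|\le Ce_u$ by (1). Take $\psi=Q(u)\varphi$ with $\varphi$ smooth. By the substitution $(x,h)\mapsto(x+h,-h)$, the part of (2) with $|h|>\sigma$ equals
$$-\frac1\pi\iint_{|h|>\sigma}D_hu(x)\cdot\psi(x)\,\frac{dh\,dx}{h^2}.$$
As $\sigma\to0$, dominated convergence gives $\langle\Lambda u,Q(u)\varphi\rangle=\int\nu_u\cdot\varphi$. Add this to the definition of tension. ∎

Call a weak solution $u$ *controlled* if for every $t_0\in[0,T)$ there are $t_1\in(t_0,T)$ and $K<\infty$ such that
$$\|u'(t)\|_2\le K\big(1+\|\partial_tu(t)\|_2\big)\qquad\text{for a.e. }t\in(t_0,t_1).$$

**Lemma 4.** *Two controlled weak solutions $u,v$ with the same initial value coincide.*

*Proof.* Otherwise there is a largest $t_0<T$ such that $u=v$ on $[0,t_0]$. Put $w=u-v$. For almost every $t$ in some interval $(t_0,t_1)$, both maps lie in $H^1$, and Lemma 3 gives $\partial_tw+\Lambda w=\nu_u-\nu_v$. By (1),
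$$|\nu_u\cdot w|=|\nu_u\cdot Q(u)w|\le Ce_u|w|^2,$$
and likewise for $v$. Since $\langle\Lambda w,w\rangle\ge0$, (3) gives
$$\frac{d}{dt}\|w\|_2^2\le C\int_{\mathbb T}(e_u+e_v)|w|^2\le C\big(\|u'\|_2^2+\|v'\|_2^2\big)\|w\|_2^2.$$
The coefficient is integrable on $(t_0,t_1)$ if $t_1$ is close to $t_0$. Gronwall's lemma gives $w=0$ there, a contradiction. ∎

## 3. The main estimate and the proof of Theorem 1

Let $U(\cdot,y)=e^{-y\Lambda}u$, $y>0$, be the harmonic extension of $u$ to the upper half-plane $\mathbb H$. We abbreviate $U(\cdot,y)$ to $U(y)$ and write $U_x,U_y$ for the partial derivatives. Put $M(y)=\|\nabla U(y)\|_2$. If $u=\sum\hat u_ke^{ikx}$, then
$$M(y)^2=2\|U_y(y)\|_2^2=4\pi\sum_kk^2e^{-2|k|y}|\hat u_k|^2.$$
So $M$ is non-increasing, $M(0+)=\sqrt2\,\|u'\|_2\in[0,\infty]$, and $E(u)=\frac12\int_0^\infty M^2$.

For $\ell>0$ define
$$E_\ell(u)=\frac12\int_0^\infty\min\big(1,\sqrt{\ell/y}\,\big)\,M(y)^2\,dy.$$
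Then $E_\ell^{1/2}$ is a seminorm on $H^{1/2}(\mathbb T;\mathbb R^n)$, and $E_\ell\le E$. For fixed $u$, we have $E_\ell(u)\to0$ as $\ell\to0$.

**Proposition 5.** *There is $\varepsilon_0=\varepsilon_0(N)>0$ with the following property. If $u\in H^{1/2}(\mathbb T;N)$ has tension $f\in L^2$ and $E_\ell(u)<\varepsilon_0$ for some $\ell>0$, then $u\in H^1$ and*
$$\|u'\|_2\le C\big(\|f\|_2+\ell^{-1/2}\big).$$

Taking $\ell$ small shows that every map with $L^2$ tension lies in $H^1$. Taking $f=0$ and $\ell\to\infty$ shows that $\varepsilon^*\ge\varepsilon_0$.

*Proof of Theorem 1.* Let $u$ be a weak solution and fix $t_0$. Since $E$ is quadratic and $u$ is weakly continuous,
$$E\big(u(t)-u(t_0)\big)=E(u(t))-E(u(t_0))+o(1)\qquad\text{as }t\searrow t_0.\tag{4}$$
Hence, if $(J_{\varepsilon_0})$ holds, we can choose $\ell>0$ and $t_1>t_0$ such that
$$E_\ell(u(t))^{1/2}\le E_\ell(u(t_0))^{1/2}+E\big(u(t)-u(t_0)\big)^{1/2}<\varepsilon_0^{1/2}\qquad(t_0<t<t_1).$$
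By Proposition 5, $u$ is controlled. Now apply Lemma 4. ∎

## 4. Proof of Proposition 5

We must bound $M(r)$ as $r\to0$. We estimate the normal part of $\nabla U$ using (1), and the tangential part using the equation.

If $g$ has mean zero, its Fourier series gives
$$\|e^{-y\Lambda}g\|_2\le\|g\|_2,\qquad\|\partial_xe^{-y\Lambda}g\|_2\le y^{-1}\|g\|_2,\qquad\|e^{-y\Lambda}g\|_\infty\le y^{-1/2}\|g\|_2.\tag{5}$$
Applied to $g=\nabla U(s)$, this yields
$$\big\||\nabla U(2s)|^2\big\|_\infty\le s^{-1}M(s)^2,\qquad\big\||\nabla U(2s)|^2\big\|_2\le s^{-1/2}M(s)^2.\tag{6}$$
Put $\eta=(2E_\ell(u))^{1/2}$, which we may assume is at most $1$. Quadratic error terms will be measured by
$$R(y)=\int_0^\infty\min(1,s/y)\,s^{-1/2}M(s)^2\,ds.$$
Let $\Pi$ be the nearest-point projection onto $N$. Extend $P$ to a smooth compactly supported matrix function on $\mathbb R^n$ with $P=P\circ\Pi$ near $N$, and keep $Q=I-P$.

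### Step 1. The normal part

Let $G(t,y)=y/(\pi(t^2+y^2))$ be the Poisson kernel. It satisfies $|\nabla G|=G/y$. For $z=x+iy\in\mathbb H$, consider the variance
$$\Omega(z):=\int_{\mathbb R}G(x-t,y)\,|u(t)-U(z)|^2\,dt=\frac1\pi\int_{\mathbb H}\log\left|\frac{z-\bar\zeta}{z-\zeta}\right|\,|\nabla U(\zeta)|^2\,dA(\zeta).$$
The equality is the classical Littlewood–Paley identity [G, Ch. VI, §3]. After a Möbius map taking $z$ to the centre of the disc, it is just Parseval's identity.

The kernel on the right is positive. Including the factor $1/\pi$, its integral over the line $\operatorname{Im}\zeta=s$ is $2\min(s,y)$. Minkowski's inequality therefore gives
$$\|\Omega(y)\|_p\le2\int_0^\infty\min(s,y)\,\big\||\nabla U(s)|^2\big\|_p\,ds.$$
By (6), for $y\le\ell$,
$$\|\Omega(y)\|_\infty\le C\int_0^\infty\min(1,y/s)M(s)^2\,ds\le C\eta^2,\qquad\|\Omega(y)\|_2\le CyR(y).$$

Since $u$ takes values in $N$, we have $\operatorname{dist}(U,N)^2\le\Omega$. So if $\varepsilon_0$ is small, then $P(U)=P(\Pi(U))$ is an orthogonal projection for $0<y\le\ell$. For the rest of this section, $P$ and $Q$ without an argument mean $P(U)$ and $Q(U)$.

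Fix $z$ with $y\le\ell$ and put $p=\Pi(U(z))$. Then $\nabla U(z)=\int\nabla G(x-t,y)(u(t)-p)\,dt$, so (1) gives
$$|Q\nabla U(z)|\le\frac Cy\int_{\mathbb R}G(x-t,y)|u(t)-p|^2\,dt=\frac Cy\big(\Omega(z)+|U(z)-p|^2\big)\le\frac{2C}{y}\,\Omega(z).$$
Therefore
$$\|Q\nabla U(y)\|_2\le CR(y)\qquad(0<y\le\ell).\tag{7}$$

### Step 2. A parallel test field

Fix $0<r\le\ell$ and $0<\delta\le r/2$, and put $\xi=e^{-(r-\delta)\Lambda}U_y(r)$. By self-adjointness and (5),
$$\int_{\mathbb T}U_y(\delta)\cdot\xi=\tfrac12M(r)^2,\qquad\|\xi\|_2+r\|\xi'\|_2+r^{1/2}\|\xi\|_\infty\le CM(r).\tag{8}$$
We transport the tangential part of $\xi$ down vertical lines. That is, we let $\phi$ be the smooth solution on $\mathbb T\times(0,\delta]$ of the linear ODE
$$\phi_y=P_y\phi,\qquad\phi(\delta)=P(U(\delta))\,\xi,$$
where $P_y=\partial_y(P(U))$.

Differentiating $P^2=P$ gives $P(\nabla P)P=0$. Hence $(Q\phi)_y=-PP_y\,Q\phi$. Since $Q\phi=0$ at $y=\delta$, we get $Q\phi=0$ everywhere. It follows that $P\phi_y=PP_yP\phi=0$, so $|\phi|$ is independent of $y$. Differentiating $\phi=P\phi$ as well, we obtain
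$$|\phi|\le|\xi|,\qquad Q\nabla\phi=(\nabla P)\phi,\qquad|Q\nabla\phi|\le C|\xi||\nabla U|.\tag{9}$$

It remains to bound $a=P\phi_x$. Differentiating $P\phi_y=0$ in $x$ gives $P\phi_{xy}=-P_xP_y\phi$. Also $\phi_x=a+P_x\phi$. Thus
$$a_y=P_y\phi_x+P\phi_{xy}=P_ya+(P_yP_x-P_xP_y)\phi.$$
Here is the key cancellation: $a\cdot P_ya=0$, because $a=Pa$. Consequently $\big|\partial_y|a|\big|\le C|\xi||\nabla U|^2$ almost everywhere. At $y=\delta$ we have $a=P\xi'+PP_x\xi$. Integrating down from $\delta$ and using (6), we get
$$\|a(y)\|_2\le\|\xi'\|_2+C\|\xi\|_\infty\big(M(\delta)+R(y)\big).$$

Since $P\phi_y=0$, we have $\nabla U\cdot\nabla\phi=U_x\cdot a+Q\nabla U\cdot Q\nabla\phi$. The bound on $a$ and (7)–(9) now give, for $0<y\le\delta$,
$$\int_{\mathbb T}|\nabla U\cdot\nabla\phi|(x,y)\,dx\le CM(r)M(y)\left(\frac1r+\frac{M(\delta)+R(y)}{r^{1/2}}\right).\tag{10}$$

### Step 3. Testing the equation

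Since $U$ is harmonic, integration by parts gives, for $0<\sigma<\delta$,
$$\int_{\mathbb T}U_y(\delta)\cdot\xi=\int_{\mathbb T}QU_y(\delta)\cdot\xi+\int_{\mathbb T}PU_y(\sigma)\cdot\phi(\sigma)+\int_\sigma^\delta\!\!\int_{\mathbb T}\nabla U\cdot\nabla\phi.$$
Let $\sigma\to0$. By Lemma 3, $-U_y(\sigma)=e^{-\sigma\Lambda}\Lambda u\to f+\nu_u$ in $L^1$. Also $P(U(\sigma))\to P(u)$ boundedly and in measure. Hence $PU_y(\sigma)\to-P(u)f$ in $L^1$. As $|\phi|\le|\xi|$ and $\xi$ is bounded, the middle term on the right is at most $\|f\|_2\|\xi\|_2+o(1)$.

Use (7), (8) and (10), and divide by $M(r)$, which is positive unless $u$ is constant. We obtain
$$M(r)\le C\left(\|f\|_2+R(\delta)+\int_0^\delta M(y)\Big(\frac1r+\frac{M(\delta)+R(y)}{r^{1/2}}\Big)dy\right).\tag{11}$$

### Step 4. Absorption

Let $\beta(r)=\sup_{0<y\le r}y^{1/2}M(y)$. Since $M$ is non-increasing, $yM(y)^2\le\int_0^yM^2$. So $\beta(r)\le\eta$ for $r\le\ell$.

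We need two bounds on $R$. First, $\int_0^\ell y^{-1/2}\min(1,s/y)\,dy\le4\min(s,\ell)^{1/2}$, so Fubini's theorem gives
$$\int_0^\ell y^{-1/2}R(y)\,dy\le4\eta^2.\tag{12}$$
Second, split the integral defining $R(\delta)$ at $\delta$ and $\ell$. Using $\int_0^\infty s^{-1/2}\min(A^2,B^2/s)\,ds=4AB$ for $A,B\ge0$, we find
$$\begin{aligned}R(\delta)&\le\frac{\beta(\delta)^2}{\delta}\int_0^\delta\frac{ds}{s^{1/2}}+\int_\delta^\ell\min\Big(M(\delta)^2,\frac{\eta^2}s\Big)\frac{ds}{s^{1/2}}+\frac{\eta^2}{\ell^{1/2}}\\&\le6\eta\,\delta^{-1/2}\beta(\delta)+\ell^{-1/2}.\end{aligned}\tag{13}$$

Now take $\delta=\theta r$ with $0<\theta\le\frac12$. Insert (12), (13) and the bounds $M(y)\le\beta(r)y^{-1/2}$ and $M(\delta)\le\eta\delta^{-1/2}$ into (11). With a constant $C_1=C_1(N)$, this gives
$$r^{1/2}M(r)\le C_1r^{1/2}\big(\|f\|_2+\ell^{-1/2}\big)+C_1\big(\theta^{1/2}+\eta\,\theta^{-1/2}\big)\beta(r)\qquad(0<r\le\ell).$$
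Choose first $\theta$ and then $\varepsilon_0$, depending only on $N$, so that the coefficient of $\beta(r)$ is at most $\frac12$. The right side is non-decreasing in $r$, so the left side may be replaced by $\beta(r)$. Since $\beta(r)$ is finite, we conclude that
$$M(r)\le r^{-1/2}\beta(r)\le2C_1\big(\|f\|_2+\ell^{-1/2}\big).$$
Letting $r\to0$ proves Proposition 5, and with it Theorem 1. ∎

## 5. Proof of Theorem 2

Let $u$ be a weak solution satisfying $(J_{\varepsilon^*})$. By Lemma 4 it suffices to show that $u$ is controlled. We therefore need not exclude all concentration of energy, as is done in [Wr]. We only have to exclude concentration at scales where the tension is negligible, and this can be done at fixed times.

By Proposition 5, $u(t)\in H^1$ for almost every $t$. Suppose control fails at $t_0$. Then there are times $t_j\searrow t_0$ such that the maps $u_j=u(t_j)\in H^1$ have tensions $f_j$ with
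$$r_j:=\|u_j'\|_2^{-2}\to0,\qquad r_j^{1/2}\|f_j\|_2\to0.$$
We construct a non-constant half-harmonic map of energy less than $\varepsilon^*$.

**A non-constant limit.** By Lemma 3 and Minkowski's inequality,
$$1=r_j^{1/2}\|\Lambda u_j\|_2\le o(1)+C\int_{\mathbb R}\|D_{r_jh}u_j\|_\infty\cdot r_j^{-1/2}\|D_{r_jh}u_j\|_2\,\frac{dh}{h^2}.$$
By Cauchy–Schwarz and Parseval's identity,
$$\|D_{r_jh}u_j\|_\infty\le\min\big(|h|^{1/2},\operatorname{diam}N\big),\qquad r_j^{-1/2}\|D_{r_jh}u_j\|_2\le\min\big(|h|,\,2|h|^{1/2}E(u_j)^{1/2}\big).$$
So the integrands are dominated by a fixed multiple of the integrable function $\min(|h|^{-1/2},|h|^{-3/2})$. They therefore cannot tend to zero for every $h$.

After passing to a subsequence, we obtain $h\in\mathbb R$, $c>0$ and points $x_j$ such that the maps $v_j(x)=u_j(x_j+r_jx)$ satisfy $|v_j(h)-v_j(0)|\ge c$. These maps are uniformly $\frac12$-Hölder. A further subsequence converges locally uniformly to a non-constant continuous map $v:\mathbb R\to N$.

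**Its energy.** Let $U_j$ and $U_*$ be the harmonic extensions of $u_j$ and $u(t_0)$. The Poisson integrals $V_j(z)=U_j(x_j+r_jz)$ of $v_j$ converge locally smoothly in $\mathbb H$ to the Poisson integral $V$ of $v$.

For compact $A\subset\mathbb H$, the sets $A_j=x_j+r_jA$ have diameter tending to zero, so $\int_{A_j}|\nabla U_*|^2\to0$. Hence
$$\frac12\int_A|\nabla V|^2=\lim_j\frac12\int_{A_j}|\nabla(U_j-U_*)|^2\le\limsup_jE\big(u_j-u(t_0)\big).$$
The right side is independent of $A$. By (4) and $(J_{\varepsilon^*})$, it follows that $\frac12\int_{\mathbb H}|\nabla V|^2<\varepsilon^*$.

**Its equation.** Put $g_j=r_jf_j(x_j+r_j\,\cdot)$ and $n_j=r_j\nu_{u_j}(x_j+r_j\,\cdot)$. On each bounded interval, $g_j\to0$ in $L^2$, and $n_j$ is bounded in $L^1$ by (3). Also $P(v_j)n_j=0$. For $\Phi\in C_c^\infty(\overline{\mathbb H};\mathbb R^n)$, Lemma 3 therefore gives
$$\int_{\mathbb H}\nabla V_j\cdot\nabla\big(P(V)\Phi\big)=\int_{\mathbb R}g_j\cdot P(v)\Phi+\int_{\mathbb R}n_j\cdot\big(P(v)-P(v_j)\big)\Phi\longrightarrow0.$$
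The energy bound implies $\nabla V_j\rightharpoonup\nabla V$ in $L^2$ on bounded subsets of $\mathbb H$. Thus
$$\int\nabla V\cdot\nabla\big(P(V)\Phi\big)=0.\tag{14}$$

Transfer $V$ to the unit disc by a Möbius map. By conformal invariance its energy is unchanged, and (14) holds for every smooth $\Phi$ on the closed disc that vanishes near the image of $\infty$.

A point has zero capacity in the plane. So there are smooth cut-offs $0\le\chi_m\le1$, vanishing near that point, with $\chi_m\to1$ almost everywhere and $\nabla\chi_m\to0$ in $L^2$. Applying (14) to $\chi_m\Phi$ and letting $m\to\infty$ shows that (14) holds for every smooth $\Phi$.

The boundary value of $V$ is therefore a non-constant half-harmonic map of energy less than $\varepsilon^*$. This contradicts the definition of $\varepsilon^*$. ∎

## References

[DR] F. Da Lio, T. Rivière, *Sub-criticality of non-local Schrödinger systems with antisymmetric potentials and applications to half-harmonic maps*, Adv. Math. 227 (2011).

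[F] A. Freire, *Uniqueness for the harmonic map flow from surfaces to general targets*, Comment. Math. Helv. 70 (1995).

[G] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[H] F. Hélein, *Harmonic Maps, Conservation Laws and Moving Frames*, 2nd ed., Cambridge University Press, 2002.

[K] T. Kato, *On the adiabatic theorem of quantum mechanics*, J. Phys. Soc. Japan 5 (1950).

[KMS] K. Koch, C. Melcher, E. Süli, *Thresholding scheme for the half-harmonic map heat flow*, arXiv:2609.25912.

[MaS] K. Mazowiecka, A. Schikorra, *Fractional div-curl quantities and applications to nonlocal geometric equations*, J. Funct. Anal. 275 (2018).

[MiS] V. Millot, Y. Sire, *On a fractional Ginzburg–Landau equation and 1/2-harmonic maps into spheres*, Arch. Ration. Mech. Anal. 215 (2015).

[R] M. Rupflin, *An improved uniqueness result for the harmonic map flow in two dimensions*, Calc. Var. Partial Differential Equations 33 (2008).

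[RSW] M. Rupflin, M. Struwe, C. Wright, *Flowing to free boundary minimal surfaces*, arXiv:2605.19574.

[Sc] C. Scheven, *Partial regularity for stationary harmonic maps at a free boundary*, Math. Z. 253 (2006).

[St] M. Struwe, *Plateau flow or the heat flow for half-harmonic maps*, Anal. PDE 17 (2024); arXiv:2202.02083.

[U] K. Uhlenbeck, *Removable singularities in Yang–Mills fields*, Comm. Math. Phys. 83 (1982).

[We1] J. Wettstein, *Uniqueness and regularity of the fractional harmonic gradient flow in $S^{n-1}$*, arXiv:2105.05025.

[We2] J. Wettstein, *Existence, uniqueness and regularity of the fractional harmonic gradient flow in general target manifolds*, arXiv:2109.11458.

[We3] J. Wettstein, *Half-harmonic gradient flow: aspects of a non-local geometric PDE*, arXiv:2112.08846.

[Wr] C. Wright, *Uniqueness of weak solutions of the Plateau flow*, Calc. Var. Partial Differential Equations 63 (2024), article 152; arXiv:2303.12650.

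Theorem numbers in [St] and [Wr] refer to the arXiv versions.
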